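\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Lip}{Lip}
\title[Lipschitz contraction in large compositions]{Lipschitz contraction and asymptotic independence in large compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tarrago proved that distant entries of a uniform random permutation with a prescribed descent set are almost independent, whatever the descent set, and settled a conjecture of Bender, Helton and Richmond on the first and last entries. We give a short elementary proof of both results. It rests on one estimate: the $m$-th step of a run multiplies the Lipschitz constant of a conditional expectation by at most $m/(m+1)$. The bounds are explicit, and the rate $1/n$ obtained for the conjecture is optimal.
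\end{abstract}
\maketitle

\section{Introduction}
The descent set of a permutation $\sigma$ of $\{1,\dots,n\}$ records the positions $k$ at which $\sigma(k)>\sigma(k+1)$. Cutting $\sigma$ at these positions leaves increasing blocks, whose sizes form a composition of $n$. For example, $(2,4,5,7,6,1,3)$ has descent set $\{4,5\}$ and composition $(4,1,2)$.

The enumeration of permutations with a given descent set goes back to Andr\'e \cite{An} in the alternating case. Ehrenborg, Levin and Readdy \cite{ELR} studied it by replacing the permutation with $n$ independent uniform variables, and Ehrenborg \cite{Eh} obtained asymptotics for almost alternating permutations. Bender, Helton and Richmond \cite{BHR} extended these to nearly periodic descent sets. Their work raised the conjecture that the first and last variables become independent in large compositions, with no periodicity assumption.

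Tarrago \cite{Ta} proved this conjecture, and deduced that any fixed number of distant entries are almost independent. His proof, the only one we know of, introduces particle systems called sawtooth models and establishes stochastic monotonicity properties for them. Compositions with bounded runs are handled by locating a particle near the boundary, with the help of a pigeonhole argument and of bounds on the derivatives of densities. A long interior run and a long second run each require a further argument.

In the present article both results are derived from the following fact, which holds for every composition:

\emph{Crossing the $m$-th step of a run multiplies the Lipschitz constant of a conditional expectation by at most $m/(m+1)$.}

\noindent These factors telescope, so one long run and many short runs are covered by the same estimate. Section \ref{contraction} proves it by a differentiation and an integration by parts, and Section \ref{application} deduces the two theorems. Sawtooth models play no part there. For completeness, Section \ref{sawtooth} gives a separate short proof of the independence theorem of \cite{Ta} for these models.

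Several ingredients are known. The iterated integrals of Section \ref{markov} belong to the approach of \cite{ELR,BHR}, and Marchal \cite{Ma} uses the associated Markov chain for sampling. The monotonicity of the density at the end of a run is used in \cite{BHR,Ta}. Measuring loss of memory by Lipschitz constants goes back to Dobrushin \cite{Do}, and the link between log-concavity and the slope of a truncated mean is classical (see \cite{BB}). The bounds \eqref{sandwich}, the comparison of the discrete and continuous processes, and the idea that a cell in a long run is almost deterministic all appear in \cite{Ta}. We prove everything we use, apart from the mean and variance of uniform order statistics.

\section{Preliminaries and results}
\subsection{Compositions and runs}
A composition $\lambda=(\lambda_1,\dots,\lambda_t)$ of $n\geq2$ has \emph{cells} $1,\dots,n$ and descent set
$$D_\lambda=\{\lambda_1,\ \lambda_1+\lambda_2,\ \dots,\ \lambda_1+\dots+\lambda_{t-1}\}.$$
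For $1\leq k<n$, the \emph{step} $k$ joins the cells $k$ and $k+1$. It is decreasing if $k\in D_\lambda$ and increasing otherwise.

\begin{defn}
A run is a maximal interval of cells whose steps all have the same direction. Its length is its number of cells. A step has rank $m$ if it is the $m$-th step of its run, counted from the left.
\end{defn}

Thus $(4,1,2)$ has runs $\{1,2,3,4\}$, $\{4,5,6\}$, $\{6,7\}$, and its steps have ranks $1,2,3,1,2,1$.

\subsection{The processes $\sigma_\lambda$ and $X$}
Let $\sigma_\lambda$ be uniform among the permutations with descent set $D_\lambda$, and let $X=(X_1,\dots,X_n)$ be uniform on the polytope
$$\{x\in(0,1)^n:\ x_k>x_{k+1}\text{ for }k\in D_\lambda,\ \ x_k<x_{k+1}\text{ for the other steps }k\}.$$
Replacing every $X_k$ by $1-X_k$ reverses the direction of all steps and preserves runs and ranks. We call this symmetry \emph{reflection}.

Let $U_{(1)}<\dots<U_{(N)}$ be the order statistics of $N\geq0$ independent uniform variables on $(0,1)$, and set $U_{(0)}=0$, $U_{(N+1)}=1$. Then $U_{(p)}$ has mean $\frac{p}{N+1}$ and variance $\frac{p(N+1-p)}{(N+1)^2(N+2)}$, so
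\begin{equation}\label{order}
\E\Big|U_{(p)}-\frac{p}{N+1}\Big|\leq\frac{1}{2\sqrt{N+2}}.
\end{equation}
Up to a null set, the polytope is a disjoint union of congruent simplices, one for each permutation with descent set $D_\lambda$. We may therefore take $X_i=U_{(\sigma_\lambda(i))}$, with $N=n$ and $U$ independent of $\sigma_\lambda$. This gives
\begin{equation}\label{discrete}
\E\Big|X_i-\frac{\sigma_\lambda(i)}{n}\Big|\leq\frac{1}{2\sqrt{n+2}}+\frac1{n+1}\leq\frac1{\sqrt n}.
\end{equation}

\subsection{Results on asymptotic independence}
Write $\mu(Y)$ for the law of a random variable $Y$ and $d_Y$ for its density. The L\'evy--Prokhorov distance $d_\pi(\alpha,\beta)$ between two laws on $[0,1]^r$ is the infimum of the $\epsilon>0$ such that $\alpha(B)\leq\beta(B^\epsilon)+\epsilon$ and $\beta(B)\leq\alpha(B^\epsilon)+\epsilon$ for all Borel sets $B$, where $B^\epsilon$ is the $\epsilon$-neighbourhood of $B$.

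\begin{thm}\label{distant}
Let $\lambda$ be any composition of $n$, let $r\geq2$, and let $i_1<\dots<i_r$ be cells with $i_{k+1}-i_k\geq\Delta\geq1$ for all $k$. Then
$$d_\pi\left(\mu\Big(\frac{\sigma_\lambda(i_1)}{n},\dots,\frac{\sigma_\lambda(i_r)}{n}\Big),\ \bigotimes_{k=1}^r\mu\Big(\frac{\sigma_\lambda(i_k)}{n}\Big)\right)\leq\frac{\sqrt{7r}}{\Delta^{1/4}}.$$
\end{thm}

For the two end cells, a bound on the two end runs gives uniform control of the densities.

\begin{thm}\label{ends}
Let $\lambda$ be a composition of $n\geq2A$ whose first and last runs have length at most $A$. Then
$$\sup_{x,y}\big|d_{X_1,X_n}(x,y)-d_{X_1}(x)\,d_{X_n}(y)\big|\leq\frac{5A^2(A+1)}{n}.$$
\end{thm}

Theorem \ref{distant} contains Theorem 1 of \cite{Ta}. Theorem \ref{ends} contains Theorem 4 of \cite{Ta}, which is the statement given there of the conjecture of \cite{BHR}. (Numbers refer to the arXiv version.)

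\begin{rmq}
Theorem 2 of \cite{Ta} restates its Theorem 4 with $\sigma_\lambda(1)/n$ and $\sigma_\lambda(n)/n$ written for $X_1$ and $X_n$. Since these variables are discrete, the densities have to be read as those of $X_1$ and $X_n$, as they are in the proof given there. They cannot be read as rescaled point masses. Indeed, for alternating permutations of odd size, $\sigma_\lambda(1)$ and $\sigma_\lambda(n)$ have the same law but are never equal.
\end{rmq}

\section{Contraction along a composition}\label{contraction}
\subsection{The Markov property}\label{markov}
Set $f_1=1$, and define $f_{k+1}$ and an averaging operator $T_k$ by
$$f_{k+1}(y)=\int_0^yf_k(x)\,dx,\qquad T_kh(y)=\frac{1}{f_{k+1}(y)}\int_0^yh(x)f_k(x)\,dx$$
if the step $k$ is increasing. If it is decreasing, replace $\int_0^y$ by $\int_y^1$ in both formulas. Each $f_k$ is a polynomial, positive on $(0,1)$.

The number $f_k(x)$ is the volume of the set of $(x_1,\dots,x_{k-1})$ compatible with $x_k=x$. Hence, given $X_{k+1},\dots,X_n$, the variable $X_k$ has density proportional to $f_k$ on $(0,X_{k+1})$ or on $(X_{k+1},1)$, according to the direction of the step $k$. By iteration, for $i<j$ and $h$ bounded and measurable,
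\begin{equation}\label{chain}
\E\big(h(X_i)\mid X_j,\dots,X_n\big)=(T_{j-1}\cdots T_ih)(X_j).
\end{equation}
Conditioning on $X_j=y$ always refers to this formula, which makes sense for every $y\in(0,1)$.

\subsection{A log-concavity inequality}
\begin{lem}\label{turan}
Let $w_0$ be a nonnegative, nonincreasing $C^1$ function on $[0,1]$, and set $w_{m+1}(y)=\int_0^yw_m$. Then for $m\geq1$,
$$w_{m-1}\,w_{m+1}\leq\frac{m}{m+1}\,w_m^2.$$
\end{lem}
\begin{proof}
Fix $y>0$ and put $a_m=m!\,y^{-m}w_m(y)\geq0$. Integrating by parts in $w_m(y)=\int_0^y\frac{(y-x)^{m-1}}{(m-1)!}w_0(x)\,dx$ gives
$$a_m=w_0(0)+\int_0^y\Big(1-\frac xy\Big)^mw_0'(x)\,dx,$$
and this also holds for $m=0$. Since $m\mapsto(1-x/y)^m$ is convex and $w_0'\leq0$, the sequence $(a_m)$ is concave. Therefore
$$a_{m-1}a_{m+1}\leq\Big(\frac{a_{m-1}+a_{m+1}}{2}\Big)^2\leq a_m^2,$$
which is the desired inequality.
\end{proof}

The lemma says that $w_{m+1}^{1/(m+1)}$ is concave. In this form it is also a consequence of the Borell--Brascamp--Lieb inequality \cite{Bo,BL}.

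\subsection{The contraction estimate}
Let $\Lip(h)$ denote the Lipschitz constant of $h$ on $(0,1)$.

\begin{prop}\label{key}
If the step $k$ has rank $m$ and $h$ is Lipschitz, then
$$\Lip(T_kh)\leq\frac{m}{m+1}\Lip(h).$$
\end{prop}
\begin{proof}
By reflection we may assume that the step is increasing. Its run starts at the cell $k-m+1$, which is the first cell or follows a decreasing step. In both cases $w_0=f_{k-m+1}$ is nonincreasing. In the notation of Lemma \ref{turan}, $f_k=w_{m-1}$ and $f_{k+1}=w_m$. Differentiating the definition of $T_kh$ yields
$$(T_kh)'(y)=\frac{w_{m-1}(y)}{w_m(y)^2}\int_0^y\big(h(y)-h(x)\big)\,w_{m-1}(x)\,dx.$$
Since $\int_0^y(y-x)w_{m-1}(x)\,dx=w_{m+1}(y)$, Lemma \ref{turan} gives
\[|(T_kh)'(y)|\leq\Lip(h)\,\frac{w_{m-1}(y)w_{m+1}(y)}{w_m(y)^2}\leq\frac m{m+1}\Lip(h).\qedhere\]
\end{proof}

\begin{cor}\label{telescope}
If the step $k$ has rank at most $m$, then for $k\leq j\leq n$,
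$$\Lip(T_{j-1}\cdots T_kh)\leq\frac{m}{m+j-k}\Lip(h).$$
\end{cor}
\begin{proof}
The step $k+t$ has rank at most $m+t$, so it contributes a factor at most $\frac{m+t}{m+t+1}$. The product over $0\leq t<j-k$ telescopes.
\end{proof}

\section{Application to asymptotic independence}\label{application}
\subsection{Estimate on the first cell}
To reach distribution functions we have to start from an indicator function. It becomes Lipschitz one step after the first run.

\begin{lem}\label{first}
Let $\lambda$ be a composition of $n$ with at least two runs, the first of length $l$, and set $G_y(s)=\PP(X_1>s\mid X_n=y)$. For all $s,y,y'\in(0,1)$,
$$|G_y(s)-G_{y'}(s)|\leq\frac5{n+1}.$$
Moreover $G_y(s)\geq(1-s)^l$ if the first run is increasing, and $G_y(s)\geq1-s$ if it is decreasing.
\end{lem}
\begin{proof}
Suppose that the first run is increasing, and fix $s$. Given $X_l=z$, the variable $X_1$ is the minimum of $l-1$ independent uniform points of $(0,z)$. Thus
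$$h(z):=\PP(X_1>s\mid X_l=z)=(1-s/z)_+^{l-1}.$$
This function is continuous and vanishes for $z\leq s$. For $z>s$, the number $zh'(z)=(l-1)\frac sz(1-\frac sz)^{l-2}$ is a binomial probability, so $0\leq h'(z)\leq1/z$. The step $l$ is decreasing and $f_l(z)$ is proportional to $z^{l-1}$. Hence
$$H(y):=T_lh(y)=\frac{l}{1-y^l}\int_y^1h(z)z^{l-1}\,dz$$
satisfies $h(y)\leq H(y)\leq h(1)\leq h(y)+(1-y)/y$, and
$$0\leq H'(y)=\frac{ly^{l-1}}{1-y^l}\big(H(y)-h(y)\big)\leq\frac{ly^{l-2}}{1+y+\dots+y^{l-1}}\leq\frac l{l-1}\leq2.$$
In particular $H$ takes its values between $H(0)=(1-s)^l$ and $h(1)=(1-s)^{l-1}$.

By \eqref{chain}, $G_y(s)=(T_{n-1}\cdots T_{l+1}H)(y)$, the product being empty if $n=l+1$. This is an average of values of $H$, so
\begin{equation}\label{sandwich}
(1-s)^l\leq G_y(s)\leq(1-s)^{l-1}.
\end{equation}
These bounds differ by $s(1-s)^{l-1}\leq1/l$. On the other hand the step $l+1$, if it exists, has rank at most $2$. By Corollary \ref{telescope}, $y\mapsto G_y(s)$ has Lipschitz constant at most $4/(n+1-l)$. Therefore
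$$|G_y(s)-G_{y'}(s)|\leq\min\Big(\frac1l,\frac4{n+1-l}\Big)\leq\frac5{n+1}.$$
If the first run is decreasing, reflection gives the same estimate and turns \eqref{sandwich} into $G_y(s)\geq1-s^{l-1}\geq1-s$.
\end{proof}

\subsection{Proof of Theorem \ref{ends}}
Removing the first cell turns densities into distribution functions.

\begin{proof}
Since $n\geq2A$, the composition $\lambda$ has at least three runs. By reflection assume that the first one is increasing, and let $l\leq A$ be its length. Deleting the first cell leaves a composition $\nu$ of $n-1$ with at least two runs. Let $G_y$ be the function of Lemma \ref{first} for $\nu$. The only inequality involving $x_1$ in the polytope of $\lambda$, besides $0<x_1<1$, is $x_1<x_2$. Hence
$$d_{X_1\mid X_n=y}(x)=\frac{G_y(x)}{Z_y},\qquad Z_y=\int_0^1G_y(s)\,ds.$$
The first run of $\nu$ is increasing of length $l-1$ if $l\geq3$, and decreasing if $l=2$. In both cases $G_y(s)\geq(1-s)^{l-1}$, so $Z_y\geq1/A$. It follows that $d_{X_1}\leq A$. Reading the cells from right to left gives $d_{X_n}\leq A$ as well.

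By Lemma \ref{first}, both $|G_y(x)-G_{y'}(x)|$ and $|Z_y-Z_{y'}|$ are at most $5/n$. Thus
$$\left|\frac{G_y(x)}{Z_y}-\frac{G_{y'}(x)}{Z_{y'}}\right|\leq\frac{|G_y(x)-G_{y'}(x)|}{Z_y}+\frac{|Z_y-Z_{y'}|}{Z_yZ_{y'}}\leq\frac{5(A+A^2)}n.$$
Averaging over $y'$ with the law of $X_n$ gives the same bound for $|d_{X_1\mid X_n=y}(x)-d_{X_1}(x)|$. It remains to multiply by $d_{X_n}(y)\leq A$.
\end{proof}

\begin{rmq}
The order $1/n$ is optimal, already for $A=2$. Take $\lambda=(1,N,1)$, so that $n=N+2$. Up to a constant factor at least $1$, the density of $(X_1,X_n)$ is
$$q(x,y)=1-(1-x)^N-y^N+(y-x)_+^N.$$
For $x=1-y=1/N$,
$$q(x,y)q(1,0)-q(x,0)q(1,y)=\Big(1-\frac2N\Big)^N-\Big(1-\frac1N\Big)^{2N}\sim-\frac{e^{-2}}N.$$
The same determinant vanishes for $d_{X_1}d_{X_n}$. Both densities are continuous and bounded by $4$, so their uniform distance is at least a constant times $1/n$.
\end{rmq}

\subsection{Effect of a large run}
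Deep inside a long run the factors $m/(m+1)$ are close to $1$. There, however, the entries are concentrated.

\begin{lem}\label{long}
If the cell $i$ belongs to a run with $q$ steps, there is a number $c$ such that $\E|X_i-c|\leq\frac{3}{2\sqrt q}$.
\end{lem}
\begin{proof}
By reflection assume that the run is increasing, with cells $u,\dots,v=u+q$. Given $X_u$ and $X_v$, the entries between them form an ordered uniform sample of $(X_u,X_v)$. Thus
$$X_{u+p}=(1-U_{(p)})X_u+U_{(p)}X_v,\qquad0\leq p\leq q,$$
where $U$ is as in \eqref{order} with $N=q-1$, and is independent of $(X_u,X_v)$.

Given all the other entries, $X_u$ is uniform on an interval $(0,b)$ with $b\leq X_{u+1}$. Hence $\E X_u\leq\E(X_{u+1}-X_u)\leq\E U_{(1)}=1/q$. Symmetrically $\E(1-X_v)\leq1/q$. By independence,
$$\E|X_{u+p}-U_{(p)}|\leq\E(1-U_{(p)})\,\E X_u+\E U_{(p)}\,\E(1-X_v)\leq\frac1q.$$
Together with \eqref{order}, this gives $\E|X_{u+p}-p/q|\leq\frac1q+\frac1{2\sqrt{q+1}}\leq\frac3{2\sqrt q}$.
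\end{proof}

\begin{prop}\label{replace}
Let $i<j$, let $W=(X_j,\dots,X_n)$, and let $X'$ be an independent copy of $X$. If $\Phi(x,w)$ is bounded, measurable and $1$-Lipschitz in $x$, then
$$\big|\E\,\Phi(X_i,W)-\E\,\Phi(X'_i,W)\big|\leq\frac5{\sqrt{j-i}}.$$
\end{prop}
\begin{proof}
Let $v$ be the last cell of the run containing $i$ and $i+1$. If $v-i\geq(j-i)/2$, then Lemma \ref{long} bounds the left-hand side by
$$\E|X_i-X_i'|\leq\frac{3\sqrt2}{\sqrt{j-i}}\leq\frac5{\sqrt{j-i}}.$$

Otherwise $j-v>(j-i)/2$. For fixed $w$, set $\Psi(\cdot,w)=T_{j-1}\cdots T_i\,\Phi(\cdot,w)$. The operators $T_i,\dots,T_{v-1}$ do not increase Lipschitz constants, and the step $v$ has rank $1$. By Corollary \ref{telescope},
$$\Lip\big(\Psi(\cdot,w)\big)\leq\frac1{1+j-v}\leq\frac2{j-i}.$$
By \eqref{chain}, the two expectations equal $\E\,\Psi(X_j,W)$ and $\E\,\Psi(X'_j,W)$. They therefore differ by at most $2/(j-i)$.
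\end{proof}

\subsection{Proof of Theorem \ref{distant}}
\begin{proof}
Let $\Phi$ be $1$-Lipschitz on $[0,1]^r$. In $\E\,\Phi(X_{i_1},\dots,X_{i_r})$, replace the arguments one at a time, from left to right, by copies independent of each other and of $X$. For $k<r$, the $k$-th replacement changes the expectation by at most $5/\sqrt\Delta$. This is Proposition \ref{replace} with $i=i_k$ and $j=i_{k+1}$, applied conditionally on the copies already inserted. The last replacement changes nothing.

By \eqref{discrete}, passing from the $X_{i_k}$ to the $\sigma_\lambda(i_k)/n$ costs at most $r/\sqrt n\leq r/\sqrt\Delta$, both for the joint law and for the product law. So the two laws $\alpha,\beta$ of the statement satisfy
$$\Big|\int\Phi\,d\alpha-\int\Phi\,d\beta\Big|\leq\frac{7r}{\sqrt\Delta}=:\epsilon^2.$$
For a nonempty Borel set $B$, take $\Phi=(\epsilon-\operatorname{dist}(\cdot,B))_+$. Since $\epsilon\mathbf 1_B\leq\Phi\leq\epsilon\mathbf 1_{B^\epsilon}$, we get $\alpha(B)\leq\beta(B^\epsilon)+\epsilon$, and likewise with $\alpha$ and $\beta$ exchanged. Hence $d_\pi(\alpha,\beta)\leq\epsilon$.
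\end{proof}

\section{A complement on bounded sawtooth models}\label{sawtooth}
Theorem 3 of \cite{Ta} is an intermediate result for more general interactions. It was not needed above, and we recover it here by Doeblin's classical minorization argument. The idea of bringing particles close to the boundary is taken from \cite{Ta}.

A \emph{sawtooth model} has $N$ particles, alternately lower and upper. Their positions $(Y_1,\dots,Y_N)\in[0,1]^N$ have density proportional to $\prod_{k<N}K_k(y_k,y_{k+1})$, where $K_k(x,y)$ equals $g_k(y-x)$ if the particle $k$ is lower and $g_k(x-y)$ if it is upper. Each $g_k$ is a nondecreasing probability density on $[0,1]$, extended by $0$ to negative arguments. The model is \emph{bounded by $A$} if $g_k\leq A$ for all $k$, which forces $A\geq1$.

\begin{thm}
Let $C=32A^3$. In a sawtooth model bounded by $A$ with $N\geq3$ particles,
$$\Vert d_{Y_1,Y_N}-d_{Y_1}d_{Y_N}\Vert_\infty\leq C^2(1-1/C)^{\lfloor(N-3)/2\rfloor}.$$
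\end{thm}
\begin{proof}
Set $\eta=1/(4A)$. Let $J_k$ be $[0,\eta]$ for a lower particle and $[1-\eta,1]$ for an upper one. Since $1=\int g_k\leq g_k(1-2\eta)+2\eta A$, we have $K_k\geq1/2$ on $J_k\times J_{k+1}$.

Put $\rho_1=1$ and $\rho_{k+1}(y)=\int\rho_k(x)K_k(x,y)\,dx$. Read from right to left, the positions form a Markov chain with transition densities
$$p_k(x\mid y)=\frac{\rho_k(x)K_k(x,y)}{\rho_{k+1}(y)}.$$
Throughout, the position of the particle $k$ is restricted to the set $\{\rho_k>0\}$, where it lies almost surely.

As functions of that position, $K_{k-1}$, $K_k$ and $\rho_k$ are nonincreasing for a lower particle and nondecreasing for an upper one. A nonnegative function with this monotonicity has at least a fraction $\eta$ of its integral on $J_k$. Thus $p_{k+1}(\cdot\mid z)$ gives mass at least $\eta$ to $J_{k+1}$ for every $z$. For $y\in J_{k+1}$ we also have
$$p_k(x\mid y)\geq\frac{\mathbf 1_{J_k}(x)\rho_k(x)}{2A\int\rho_k},$$
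and the right-hand side has integral at least $\eta/(2A)$. Hence the laws of $Y_k$ given $Y_{k+2}=z$ are all bounded below by one measure of mass $\eta^2/(2A)=1/C$.

Fix $x$ and let $h_k(z)=d_{Y_1\mid Y_k=z}(x)$. Since $\rho_2\geq\eta/2$ on $J_2$,
$$0\leq h_3(z)=\frac{\int K_1(x,y)K_2(y,z)\,dy}{\int\rho_2(y)K_2(y,z)\,dy}\leq\frac{2A}{\eta^2}=C.$$
So $d_{Y_1}\leq C$, and symmetrically $d_{Y_N}\leq C$. For $j>k\geq3$ we have $h_j(z)=\E(h_k(Y_k)\mid Y_j=z)$. The oscillation $\sup h_k-\inf h_k$ is therefore nonincreasing in $k$, and the common lower bound shows that it is multiplied by at most $1-1/C$ every two steps. We conclude with the identity
\[d_{Y_1,Y_N}(x,z)-d_{Y_1}(x)d_{Y_N}(z)=d_{Y_N}(z)\big(h_N(z)-\E\,h_N(Y_N)\big).\qedhere\]
\end{proof}

\end{document}
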